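\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Params{{\mathcal P}}
\newcommand\Square{{\mathcal S}}
\newcommand\half{{\tfrac12}}
\newcommand\htop{h_{\rm top}}

\title[A short proof of entropy locking]{A short proof of entropy locking for (\textit{\lowercase{a}},\textit{\lowercase{b}})-continued fraction transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrams, Katok, and Ugarcovici showed that the $(a,b)$-continued fraction maps have topological entropy $\log\frac{1+\sqrt5}2$ throughout a square of parameters. We give a short, elementary proof. One explicit finite-to-one map semiconjugates every map in the square to the slow Gauss map, whose preimages are counted by Fibonacci numbers. The same method proves the conjecture of those authors on entropy plateaus outside the square.
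\end{abstract}

\maketitle

\section{Introduction}

In a family of discontinuous interval maps, the topological entropy may stay fixed while the discontinuities move. This paper concerns an instance of such ``entropy locking'' that comes from the modular group $\mathrm{PSL}(2,\Z)$ and its generators $T(x)=x+1$ and $S(x)=-1/x$. The $(a,b)$-continued fraction transformations of Katok and Ugarcovici~\cite{KU} are the maps
\[
	f_{a,b}(x) := \begin{cases}
		x+1 &\text{if } x<a, \\
		-1/x &\text{if } a\le x<b, \\
		x-1 &\text{if } x\ge b,
	\end{cases}
\]
with $(a,b)$ ranging over
\[
	\Params := \{(a,b)\in\R^2 \mid a\le0\le b,\ b-a\ge1,\ -ab\le1\}.
\]
The family includes Artin's map $f_{-1,1}$, a signed form of the regular continued fraction algorithm, and Hurwitz's nearest-integer map $f_{-1/2,1/2}$.

As in~\cite{AKU}, we cut the circle $\R\cup\{\infty\}$ at $\infty$ and treat $f_{a,b}$ as an interval map. It then acts on $[-\infty,\infty]$ and fixes both endpoints. We read $-1/0$ as $-\infty$; the opposite sign would serve equally well. The increasing homeomorphism $x\mapsto x/(1+|x|)$ turns $f_{a,b}$ into a map $\tilde f_{a,b}$ of $[-1,1]$.

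For a piecewise continuous, piecewise monotone interval map $f$, let $\ell_n(f)$ be the number of \emph{laps} of $f^n$: the least number of intervals, single points allowed, in a partition of the domain such that $f^n$ is monotone on each. We use the same definition of topological entropy as~\cite{AKU},
\[
	\htop(f) := \lim_{n\to\infty}\frac1n\log\ell_n(f);
\]
see~\cite{MSz,MZ} for its equivalence with Bowen's definition. Some authors also require $f^n$ to be continuous on each lap, and all arguments below are valid under either convention. The maps $f_{a,b}$ and $\tilde f_{a,b}$ have the same lap numbers, so we work only with $f_{a,b}$.

Our purpose is to give a simple proof of the main theorem of Abrams, Katok, and Ugarcovici~\cite[Theorem~1]{AKU}:

\begin{thm} \label{main}
If $(a,b)$ lies in the ``golden square'' $\Square=[-1,-\half]\times[\half,1]$, then
\[ \htop(f_{a,b})=\htop(\tilde f_{a,b})=\log\frac{1+\sqrt5}2. \]
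\end{thm}

The proof, in Section~\ref{sec:proof}, uses nothing beyond the definitions above. In Section~\ref{sec:further} we use its tools to prove Conjecture~3 of~\cite{AKU} and the upper bound in Conjecture~1(i) of that paper.

\begin{remark}
The only earlier proof of Theorem~\ref{main} known to us is the original one. It applies Parry's theorem~\cite{Parry} to the Artin and Hurwitz maps, finds a common eigenvector of two $8\times8$ transition matrices, and shows by an inductive recoding of cylinders that the two conjugacies to constant slope agree. The entropy formula for maps of constant slope then finishes the argument. None of these steps is needed here. That route does produce a common conjugacy to constant slope as a by-product, which ours does not.
\end{remark}

\begin{remark}
Our starting point is the observation in~\cite[Section~3.1]{AKU} that $x\mapsto|x|$ semiconjugates the single map $f_{-1,1}$ to the slow Gauss map $g$. The new point is that $x\mapsto g^4(|x|)$ does so for the whole square. The identity behind this is a form of the relation $(TS)^3=\mathrm{Id}$, which also drives the recoding in~\cite{AKU}; for continued fractions it is the classical singularization of a digit $1$ (see~\cite{Kraaikamp}). The idea that entropy locks when two competing orbits merge after equally many steps appears, for piecewise affine maps, in the work of Bruin, Carminati, Marmi, and Profeti~\cite{BCMP} and of Cosper and Misiurewicz~\cite{CM}.
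\end{remark}

\section{Proof of main result} \label{sec:proof}

We first replace laps by preimages. We then count preimages for the slow Gauss map and transfer the count to $f_{a,b}$ through a semiconjugacy (Lemma~\ref{factor}). Throughout, $\lambda=\frac{1+\sqrt5}2$, and $F_n$ denotes the Fibonacci numbers, with $F_1=F_2=1$ and $F_n\sim\lambda^n/\sqrt5$.

\subsection{Laps and preimages}

Let $f=f_{a,b}$ with $(a,b)\in\Params$, and put
\[ p_n=p_n(f):=\max_{y\in[-\infty,\infty]}\#f^{-n}(y). \]
Each of the three branches of $f$ is injective, so $1\le p_n\le3^n$. Computing entropy from preimages is a standard device (see, e.g.,~\cite{MR}), and we prove the version that we need.

\begin{lem} \label{laps}
For $n\ge1$ we have $p_n\le\ell_n(f)\le1+6(p_0+\dots+p_{n-1})$. Consequently,
\[ \htop(f)=\limsup_{n\to\infty}\frac1n\log p_n. \]
\end{lem}

\begin{proof}
Being finite-to-one, $f^n$ is injective on any interval where it is monotone. Hence $p_n\le\ell_n(f)$.

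The set $C=\bigcup_{j=0}^{n-1}f^{-j}\{a,0,b\}$ has at most $3(p_0+\dots+p_{n-1})$ points. Let $J$ be a component of its complement. If $j<n$ and $f^j$ is continuous and increasing on $J$, then $f^j(J)$ is an interval avoiding $a$, $0$, and $b$, so $f^{j+1}$ is continuous and increasing on $J$ too. By induction, so is $f^n$. Counting these components and the points of $C$ gives $\ell_n(f)\le1+2\,\#C$.

The last assertion follows because a sequence bounded below by $1$ has the same upper exponential growth rate as its partial sums.
\end{proof}

\subsection{The slow Gauss map as a common factor}

The slow Gauss map $g:[0,\infty]\to[0,\infty]$ is
\[
	g(t) := \begin{cases} 1/t &\text{if } 0\le t<1, \\ t-1 &\text{if } 1\le t\le\infty, \end{cases}
\]
so that $g(0)=g(\infty)=\infty$. Its backward orbits follow the pattern of the well-known Fibonacci tree (see~\cite{KM}).

\begin{lem} \label{fibonacci}
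For $n\ge0$ and $z\in[0,\infty]$ we have $\#g^{-n}(z)\le F_{n+2}$, with equality if $1<z<\infty$.
\end{lem}

\begin{proof}
The set $g^{-1}(z)$ is $\{z+1\}$ if $z\le1$ and $\{z+1,1/z\}$ if $z>1$. So the claim holds for $n\le1$, and for $n\ge2$ it follows by induction from
\[
	\#g^{-n}(z)=\begin{cases}
		\#g^{-(n-1)}(z+1) &\text{if } z\le1, \\
		\#g^{-(n-1)}(z+1)+\#g^{-(n-2)}(1+1/z) &\text{if } z>1,
	\end{cases}
\]
since $z+1$ and $1+1/z$ lie in $(1,\infty)$ whenever $z$ does.
\end{proof}

\begin{lem} \label{factor}
Let $\pi(x):=g^4(|x|)$. For every $(a,b)\in\Square$ we have $\pi\circ f_{a,b}=g\circ\pi$ on $[-\infty,\infty]$.
\end{lem}

\begin{proof}
Put $t=|x|$ and $s=|f_{a,b}(x)|$. We must show that $g^4(s)=g^5(t)$, which is immediate if $s=g(t)$. Note that $s=1/t$ on the middle branch of $f_{a,b}$ and $s=|t-1|$ on the two outer branches.

Since $(a,b)\in\Square$, the middle branch applies when $t<\half$, and an outer branch applies when $t>1$. In both cases $s=g(t)$.

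If $\half<t<1$, then either $s=1/t=g(t)$ or $s=1-t$. Under $g$,
\[
	t\;\mapsto\;\frac1t\;\mapsto\;\frac{1-t}t\;\mapsto\;\frac t{1-t}
	\qquad\text{and}\qquad
	1-t\;\mapsto\;\frac1{1-t}\;\mapsto\;\frac t{1-t}.
\]
Thus $g^2(1-t)=g^3(t)$, and applying $g^2$ gives the claim.

Finally, if $t=\half$ or $t=1$, then both $t$ and $s$ lie on the $g$-orbit $\half\mapsto2\mapsto1\mapsto0\mapsto\infty$, so $g^4(s)=\infty=g^5(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $f=f_{a,b}$ with $(a,b)\in\Square$. Iterating Lemma~\ref{factor} gives $\pi(f^n(x))=g^{n+4}(|x|)$, that is,
\[
	f^{-n}\big(\pi^{-1}(z)\big)=\big\{\,x \bigm| g^{n+4}(|x|)=z\,\big\}
	\qquad\text{for all } z\in[0,\infty],\ n\ge0.
\]
By Lemma~\ref{fibonacci}, this set has at most $2F_{n+6}$ points, and exactly that many when $z=2$.

For any $y$, taking $z=\pi(y)$ shows that $\#f^{-n}(y)\le2F_{n+6}$. Taking $z=2$ shows that the $2F_6=16$ points of $\pi^{-1}(2)$ have $2F_{n+6}$ preimages under $f^n$ in total. Therefore
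\[
	\tfrac18F_{n+6}\le p_n\le2F_{n+6},
\]
and Lemma~\ref{laps} gives $\htop(f)=\log\lambda$. \hfill$\square$

\section{Further remarks and open questions} \label{sec:further}

The two results in this section concern parameters outside the square and play no part in the proof of Theorem~\ref{main}. Both use Lemma~\ref{laps} and the identity
\begin{equation} \label{relation}
	TST(x)=\frac x{x+1}=ST^{-1}S(x).
\end{equation}

\subsection{Plateaus}

The argument of Section~\ref{sec:proof} can compare two entropies even when neither is known. For $b\le\half$, the following statement was conjectured in~\cite[Conjecture~3]{AKU}.

\begin{prop}
If $0\le b\le1$ and $-1\le a\le-\frac1{b+1}$, then $\htop(f_{a,b})=\htop(f_{-1,b})$.
\end{prop}

\begin{proof}
Write $f=f_{a,b}$ and $q=f_{-1,b}$. We claim that $q^2\circ f=q^3$. The two maps agree outside $[-1,a)$, so let $x\in[-1,a)$. Then $q(x)=Sx\in[1,b+1)$ and $T^{-1}Sx\in[0,b)$, so $q^3(x)=ST^{-1}Sx$. Also $f(x)=Tx\in[0,b)$ and $STx<-1$, so $q^2(f(x))=TSTx$. The claim follows from~\eqref{relation}; at $x=-1$ both sides are $-\infty$.

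By induction $q^2\circ f^n=q^{n+2}$, so $f^{-n}(q^{-2}(z))=q^{-(n+2)}(z)$ for every $z$. Each point lies in some fiber $q^{-2}(z)$, and each fiber has at most $9$ points. Hence $p_n(f)\le p_{n+2}(q)\le9\,p_n(f)$, and Lemma~\ref{laps} applies.
\end{proof}

\subsection{The largest value of the entropy}

The next statement is the upper bound in~\cite[Conjecture~1(i)]{AKU}. It comes from the word growth of the modular group. The growth function for the generators $S,T$ is known exactly (see~\cite{Pardo}), but a rough count is enough.

\begin{prop}
For every $(a,b)\in\Params$ we have $\htop(f_{a,b})\le\log\lambda$.
\end{prop}

\begin{proof}
Let $B_n\subset\mathrm{PSL}(2,\Z)$ consist of the elements given by words of length at most $n$ in $S,T,T^{-1}$. If $f_{a,b}^n(x)=y$, then $x=\gamma y$ in $\R\cup\{\infty\}$ for some $\gamma\in B_n$. Allowing for the two copies of $\infty$, we get $p_n\le\#B_n+1$.

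Represent each $\gamma\in B_n$ by a shortest word and, among those, by one with the most letters $S$. This word contains none of $SS$, $TT^{-1}$, $T^{-1}T$. By~\eqref{relation} and its inverse, it contains neither $TST$ nor $T^{-1}ST^{-1}$. So adjacent letters $T^{\pm1}$ have the same sign, and the sign changes across each $S$. A word of this kind of length $j$ is thus determined by one sign and by the positions of the letters $S$, no two of which are adjacent. There are $F_{j+2}$ such sets of positions, so $\#B_n\le2(F_2+\dots+F_{n+2})=O(\lambda^n)$. Now apply Lemma~\ref{laps}.
\end{proof}

\subsection{Remaining questions}

The arguments above do not address the other conjectures of~\cite{AKU}: that the entropy is smallest at $(-1,0)$, that it takes every value between its extremes, and that it has the continuity and monotonicity properties stated there. They also suggest a question. If the entropy is constant on a connected open set of parameters, must any two of the corresponding maps have a common finite-to-one factor, with piecewise monotone factor maps?

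\end{document}
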